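# A Short Proof of the Weighted Sum Delay Guarantee for Multicast Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the greedy algorithm of Zhu, Prasad and Rangarajan for minimizing the *weighted sum delay* of a multi-antenna multicast with a finite codebook. We give a short, self-contained proof of its logarithmic performance guarantee. The core of the proof is one inequality comparing a greedy interval with an optimal interval, summed over a triangle of pairs of intervals. The knapsack subroutine is handled by an averaging argument. The resulting approximation factor is $8e(2L)^{1/\delta}(2+\ln^+(1/\epsilon))$, where $L$ is the number of slots per interval, $\delta$ is the width of the constraints, and $\epsilon$ is the smallest positive normalized rate.

## I. Introduction

In a rateless multicast, each user accumulates information until it can decode the common message. A precoder that suits one user may be of little use to another, so the sequence of precoders determines how long each user waits. Zhu, Prasad and Rangarajan [1] gave a greedy algorithm for choosing this sequence, with a guarantee of order $\ln(1/\epsilon)$ [1, Prop. 9]. Their paper labels no result as its main theorem. We take this concluding result, which rests on the longest argument, in that role.

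The argument in [1] first reduces the problem to ranking finitely many items. It then quotes a theorem of Azar and Gamzu on submodular maximization under knapsack constraints [2]. Finally, it asserts that the analysis of submodular ranking in [3] survives approximate greedy choices. That analysis extends the histogram method of [4] to a family of truncated instances. Im, Nagarajan and van der Zwaan [5] replaced the histograms by a recurrence over doubling time scales. The simplest analysis we know, and the closest to ours, is due to Al-Thani, Cui and Nagarajan [6], who treat a more general stochastic problem. They bound the greedy score over every suffix of time using the non-completion curves of the two policies, and then evaluate a double integral.

This paper shortens both parts of the argument. We keep the idea, from [5] and [6], of comparing greedy time $t$ with optimal time $t/\beta$, but we count user by user. This removes the reduction, the non-completion curves, the suffix bounds and the integrals. For the subroutine we keep the potential function of [2]. We show that a single iteration already certifies the guarantee, which removes the logarithmic estimate of the shrinking optimality gap used there. No theorem of [1]–[6] is assumed.

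Section II sets up the model and Section III presents the delay guarantee. For completeness, Section IV covers the two throughput guarantees of [1] by known arguments. Section V concludes, and the appendices contain the proofs.

*Notation:* Matrices are in boldface, with conjugate transpose $(\cdot)^\dagger$, determinant $|\cdot|$ and trace $\mathrm{Tr}$. We write $y^+=\max\{y,0\}$ and $\ln^+y=(\ln y)^+$. For a set function $f$, let $f(v\mid S)=f(S\cup\{v\})-f(S)$. The function is *monotone submodular* if, for $v\notin S$, this gain is non-negative and non-increasing in $S$.

## II. System Model and Problem Statement

A base station with $M$ antennas serves $K$ users with weights $\mu_k>0$. Each scheduling interval has $L$ slots, and user $k$ sees the channel $\mathbf H_k^\ell$ in slot $\ell$ of every interval. Each element $\omega$ of a finite codebook $\mathcal E$ has a matrix $\mathbf W_\omega$, a rank $1\le r_\omega\le d$ and a power $0<p_\omega\le P$. The precoder of a slot concatenates matrices $\sqrt{p_\omega}\,\mathbf W_\omega$ of total rank at most $d$ and total power at most $P$.

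The precoders of one interval thus form a subset $V$ of $\mathcal F=\mathcal E\times\{1,\dots,L\}$. After division by $d$ or $P$, the $m=2L$ constraints read
$$a_i(V):=\sum_{v\in V}a_{iv}\le1,\qquad i=1,\dots,m.$$
Their *width* is $\delta=1/\max_{i,v}a_{iv}\ge1$. A set satisfying them is *feasible*, and it is *maximal* if it has no feasible proper superset.

Rates are measured in units of the decoding threshold $\Theta$, so that $V$ gives user $k$ the rate
$$u_k(V)=\frac1\Theta\sum_{\ell=1}^L\ln\Big|\mathbf I+\sum_{\omega:(\omega,\ell)\in V}p_\omega\mathbf H_k^\ell\mathbf W_\omega\mathbf W_\omega^\dagger\mathbf H_k^{\ell\dagger}\Big|.$$
A *schedule* is a sequence $V_1,V_2,\dots$ of feasible sets. The problem is to choose it so as to
$$\text{(P2D)}\qquad\text{minimize }\sum_k\mu_kD_k,\quad\text{where }D_k=\min\Big\{t:\sum_{\tau\le t}u_k(V_\tau)\ge1\Big\}.$$
As in [1], we are given a feasible set $\breve V$ with $u_k(\breve V)>0$ for all $k$. Let $\epsilon$ be the smallest positive value of $u_k(V)$ over all users $k$ and maximal sets $V$.

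## III. Minimizing the Weighted Sum Delay

### A. The Algorithm

Let $\rho_k^t=1-\sum_{\tau<t}u_k(V_\tau)$ be the residual demand of user $k$ before interval $t$. The user is *waiting* if $\rho_k^t>0$, that is, if $t\le D_k$. The *score* of a set in interval $t$ is
$$f_t(V)=\sum_{k\text{ waiting}}\mu_k\min\{1,\,u_k(V)/\rho_k^t\}.$$

> **Algorithm A** ([1, Alg. 5]). For $t=1,2,\dots$, while some user is waiting:
>
> 1. If $t>1$ and $\rho_k^t\le u_k(\breve V)$ for all $k$, set $V_t=\breve V$. This ends the schedule.
> 2. Otherwise, let $V_t$ be the output of Algorithm B for $f=f_t$.

The subroutine has an update factor $\lambda$, which [1] leaves as an input. We use $\lambda=e^\delta m$, the value underlying the guarantee that [1] quotes from [2]. Define the *potential* of a set $S$ and the *price* of an element $v$ by
$$\Lambda(S)=\sum_i\lambda^{a_i(S)},\qquad c_S(v)=\frac1{\Lambda(S)}\sum_ia_{iv}\lambda^{a_i(S)}>0.$$

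> **Algorithm B** ([2]; [1, Alg. 6]). Start with $S=\emptyset$.
>
> 1. While $\Lambda(S)\le\lambda$ and $S\ne\mathcal F$, add an element $v\notin S$ maximizing $f(v\mid S)/c_S(v)$.
> 2. Keep $S$ if it is feasible. Otherwise keep the better of $\{v\}$ and $S\setminus\{v\}$, where $v$ was added last.
> 3. Expand the kept set to a maximal set and output it.

The factor $1/\Lambda(S)$ in the price is absent from [1] and does not affect any choice.

### B. The Performance Guarantee

We need one fact about each interval and one about each user. They are versions of results in [2] and [3], respectively.

**Lemma 1.** *Let $\alpha=2em^{1/\delta}$. In every interval of Algorithm A, the set $V_t$ is feasible, and $f_t(O)\le\alpha f_t(V_t)$ for every feasible $O$.*

*Proof:* See Appendix A.

For $t\le D_k$, let $x_k^t=\min\{1,u_k(V_t)/\rho_k^t\}$ be the fraction of its residual demand that user $k$ receives in interval $t$.

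**Lemma 2.** *Algorithm A terminates, and $\sum_{t\le D_k}x_k^t\le h:=2+\ln^+(1/\epsilon)$ for every user $k$.*

*Proof:* See Appendix B.

Let ALG be the weighted sum delay of Algorithm A, and let OPT be the optimal value of (P2D).

**Proposition 1 (main result).**
$$\mathrm{ALG}\le4\alpha h\cdot\mathrm{OPT}=8e(2L)^{1/\delta}\big(2+\ln^+(1/\epsilon)\big)\,\mathrm{OPT}.$$
*In particular, if $\epsilon\le1/2$, then $\mathrm{ALG}\le\Gamma\ln(1/\epsilon)\,\mathrm{OPT}$ with $\Gamma=32e(2L)^{1/\delta}$.*

*Proof:* See Appendix C.

**Remark 1.** This is [1, Prop. 9] with an explicit constant. The constant there also carries the factor $(2L)^{1/\delta}$; see the end of [1, App. H]. We have made two necessary conventions explicit. First, the form $\Gamma\ln(1/\epsilon)$ requires $\epsilon$ to stay away from $1$, since no approximation factor is below $1$. Second, $\epsilon$ is measured in units of $\Theta$, as rates are in [3] and in the stopping rule of [1, Alg. 5]. The formula for $\epsilon$ printed in [1] omits this division, and Appendix D shows that the claim is false without it.

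## IV. Maximizing the Instantaneous Throughput

This section is not needed for Proposition 1, and we claim no new method in it. There is now a single slot, with rates $R_k(\mathbf W)=\ln|\mathbf I+\mathbf H_k\mathbf W\mathbf W^\dagger\mathbf H_k^\dagger|$. The goal is to maximize $R=\min_kR_k$.

### A. Continuous Codebook

Here $\mathbf W$ ranges over $\mathcal C=\{\mathbf W\in\mathbb C^{M\times d}:\|\mathbf W\|_F^2\le P\}$. Given the current iterate $\mathbf V$, put $\mathbf S_k=\mathbf I+\mathbf V^\dagger\mathbf H_k^\dagger\mathbf H_k\mathbf V$ and $\mathbf G_k=\mathbf H_k\mathbf V\mathbf S_k^{-1}$, and define
$$\mathbf E_k=(\mathbf G_k^\dagger\mathbf H_k\mathbf W-\mathbf I)(\mathbf G_k^\dagger\mathbf H_k\mathbf W-\mathbf I)^\dagger+\mathbf G_k^\dagger\mathbf G_k,$$
$$\varphi_k(\mathbf W;\mathbf V)=\ln|\mathbf S_k|+d-\mathrm{Tr}(\mathbf S_k\mathbf E_k).$$
The alternating ascent algorithm [1, Alg. 1] moves to a maximizer over $\mathcal C$ of $\varphi(\cdot\,;\mathbf V)=\min_k\varphi_k(\cdot\,;\mathbf V)$.

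**Proposition 2** ([1, Prop. 1]). *The objective $R$ never decreases along the iterates, and every accumulation point satisfies the Karush–Kuhn–Tucker (KKT) conditions for maximizing $R$ over $\mathcal C$.*

### B. Discrete Codebook

Identify $U\subseteq\mathcal E$ with its concatenated precoder, and let $c^*$ be the largest value of $R(U)$ subject only to the power budget $P$. Fix $\gamma\in(0,1)$ with $K\gamma\le1$. The method of [1, Algs. 2 and 3] bisects on a target $c\in[0,R(\mathcal E)]$ to a tolerance $\kappa>0$.

For each target it starts from $U=\emptyset$ and sets $\psi(U)=\frac1K\sum_k\min\{R_k(U),c\}$. It adds the element with the largest gain in $\psi$ per unit power until $\psi(U)\ge(1-\gamma)c$. The target is accepted if the power used is at most $P(1+\ln(1/\gamma))$. The output $\hat U$ is the last accepted set, or $\emptyset$ if there is none.

**Proposition 3** ([1, Prop. 4]). *The output uses power at most $P(1+\ln(1/\gamma))$, and $R(\hat U)\ge(1-K\gamma)(c^*-\kappa)$.*

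Both propositions are proved in Appendix E.

## V. Conclusions and Future Work

The delay guarantee of [1] follows from an averaging step, a telescoping product and a double count. The count uses the subroutine only through Lemma 1 and the maximality of its output. A deterministic subroutine that exploits the sparsity of the constraints to reduce $\alpha$ would therefore improve the delay guarantee in the same proportion.

## Appendix A: Proof of Lemma 1

If $V_t$ is chosen in step 1 of Algorithm A, every term of $f_t(V_t)$ is at its maximum, and the claim is clear. So consider Algorithm B with $f=f_t$.

*Submodularity.* Adding $(\omega,\ell)$ raises the corresponding term $\ln|\mathbf I+\mathbf Q|$ of $\Theta u_k$ by $\ln|\mathbf I+\mathbf B^\dagger(\mathbf I+\mathbf Q)^{-1}\mathbf B|$, where $\mathbf B=\sqrt{p_\omega}\,\mathbf H_k^\ell\mathbf W_\omega$. This is non-negative and non-increasing in $\mathbf Q\succeq\mathbf 0$, so $u_k$ is monotone submodular. Positive combinations preserve this property. So does truncation, because the gain of $\min\{1,g\}$ is $\min\{g(v\mid S),(1-g(S))^+\}$. Hence $f$ is monotone submodular with $f(\emptyset)=0$. Adding the elements of $O\setminus S$ one at a time gives
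$$f(O)\le f(S)+\sum_{v\in O\setminus S}f(v\mid S)\qquad\text{for all }S.\tag{1}$$

*Averaging.* Let $\hat S$ be the set at the end of the loop, and let $q=\lambda^{1/\delta}=em^{1/\delta}$. We claim that $f(O)\le qf(\hat S)$. This is clear if $\hat S=\mathcal F$, so assume $\Lambda(\hat S)>\lambda$.

Let $g_j$ and $c_j$ be the gain and price of the $j$th element when it is added. At any time, the total price of $O$ is a weighted average of the numbers $a_i(O)$, so it is at most $1$. The greedy rule, (1) and monotonicity therefore give
$$f(O)\le f(\hat S)+g_j/c_j\qquad\text{for every }j.\tag{2}$$

By convexity, $q^y\le1+(q-1)y$ for $0\le y\le1$. Taking $y=\delta a_{iv}$ shows that the $j$th addition multiplies $\Lambda$ by at most
$$1+(q-1)\delta c_j\le e^{(q-1)\delta c_j}.$$
Since $\Lambda$ grows from $m$ to more than $e^\delta m$, we get $\sum_jc_j>1/(q-1)$. But $\sum_jg_j=f(\hat S)$, so some $j$ has $g_j/c_j\le(q-1)f(\hat S)$. For this $j$, (2) proves the claim.

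*The output.* Let $v$ be the last element added. The set $\hat S\setminus\{v\}$ passed the test $\Lambda\le\lambda$, so it is feasible. The set $\{v\}$ is feasible because $\delta\ge1$. As $f(\hat S)\le f(\hat S\setminus\{v\})+f(\{v\})$, the output is feasible and has value at least $f(\hat S)/2\ge f(O)/\alpha$. ∎

## Appendix B: Proof of Lemma 2

Whenever Algorithm B is used, $V_t$ is maximal and $f_t(V_t)\ge f_t(\breve V)/\alpha>0$. Some waiting user then receives a rate of at least $\epsilon$. This can happen at most $K\lceil1/\epsilon\rceil$ times, so Algorithm A terminates.

Fix $k$, and let $s$ be the last interval before $D_k$ in which user $k$ has a positive rate. If there is none, the sum in the lemma equals $1$. Otherwise $V_s$ is maximal, since $s$ is not the final interval, and it does not complete user $k$. Hence
$$\epsilon\le u_k(V_s)<\rho_k^s=\prod_{t<s}(1-x_k^t)\le\exp\Big(-\sum_{t<s}x_k^t\Big).$$
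The terms with $t<s$ thus sum to at most $\ln(1/\epsilon)$. The only other non-zero terms are at $t=s$ and $t=D_k$, and each is at most $1$. ∎

## Appendix C: Proof of Proposition 1

Let $O_1,O_2,\dots$ be any schedule with finite delays $D_k^*$. Let $z_k^\tau$ be the part of user $k$'s unit demand that this schedule meets in interval $\tau$. Then
$$0\le z_k^\tau\le\min\{1,u_k(O_\tau)\},\qquad\sum_\tau z_k^\tau=1,\qquad\sum_\tau\tau z_k^\tau\le D_k^*.$$
Since $\rho_k^t\le1$, Lemma 1 gives, for every interval $t$ of the algorithm and every $\tau\ge1$,
$$\sum_{k:D_k\ge t}\mu_kz_k^\tau\;\le\;f_t(O_\tau)\;\le\;\alpha\sum_{k:D_k\ge t}\mu_kx_k^t.\tag{3}$$

Put $\beta=2\alpha h$ and sum (3) over all pairs $(t,\tau)$ with $\beta\tau\le t$.

- On the left, $\mu_kz_k^\tau$ appears once for each integer $t\in[\beta\tau,D_k]$, hence at least $D_k-\beta\tau$ times.
- On the right, $\mu_kx_k^t$ appears $\lfloor t/\beta\rfloor\le D_k/\beta$ times.

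With Lemma 2, this yields
$$\sum_k\mu_k(D_k-\beta D_k^*)\;\le\;\frac\alpha\beta\sum_k\mu_kD_k\sum_{t\le D_k}x_k^t\;\le\;\frac12\sum_k\mu_kD_k.$$
Therefore $\mathrm{ALG}\le2\beta\sum_k\mu_kD_k^*$, which is the first assertion. The second follows because $h\le4\ln(1/\epsilon)$ when $\epsilon\le1/2$. ∎

## Appendix D: The Normalization in Remark 1

Take $L=d=1$, single-antenna users, and the three coordinate vectors of $\mathbb C^3$ as beams, each with power $P$. Algorithm B then returns a beam of largest score. For any $\Theta$, a channel entry $\sqrt{(e^{\Theta u}-1)/P}$ produces the normalized rate $u$, so we may prescribe the rates freely.

Fix an integer $j\ge1$ and a multiple $N$ of $j$ with $\ln N\ge j^2$. The non-zero rates are as follows.

- Beam 1 gives rate $1/k$ to user $k$, for $k=1,\dots,2N$. These users have weight $1$.
- Beam 2 gives rate $j/N$ to user $0$, who has weight $jN$.
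- Beam 3, which serves as $\breve V$, gives every user a small rate $\eta>0$.

Suppose that only beam 1 has been used before an interval $t\le N$. Its score is then $\sum_{k=t}^{2N}1/(k-t+1)>\ln N$. Beam 2 scores $j^2$, and the score of beam 3 tends to $0$ with $\eta$. For small $\eta$ the algorithm therefore uses beam 1 in the first $N$ intervals, and $\mathrm{ALG}\ge jN^2$.

Serving user $0$ first and then using beam 1 costs at most $N^2+2N\cdot3N=7N^2$. The ratio is thus at least $j/7$, which is unbounded. Yet with $\Theta=1/(2\eta)$, the smallest positive unnormalized rate is always $1/2$. ∎

## Appendix E: Proof of Propositions 2 and 3

*Proposition 2.* We derive the rate bound of [7] by the Gauss–Markov projection argument, and then follow the minorization argument of [8] and [9]. Drop the index $k$ and set
$$\mathbf J=\begin{bmatrix}\mathbf I\\ \mathbf H\mathbf W\end{bmatrix},\qquad\mathbf Z=\begin{bmatrix}\mathbf I-\mathbf W^\dagger\mathbf H^\dagger\mathbf G\\ \mathbf G\end{bmatrix}.$$
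Then $R_k(\mathbf W)=\ln|\mathbf J^\dagger\mathbf J|$, $\mathbf E=\mathbf Z^\dagger\mathbf Z$ and $\mathbf J^\dagger\mathbf Z=\mathbf I$. Since $\mathbf J(\mathbf J^\dagger\mathbf J)^{-1}\mathbf J^\dagger\preceq\mathbf I$, we have $\mathbf E\succeq(\mathbf J^\dagger\mathbf J)^{-1}$. Applying $\ln y\le y-1$ to the eigenvalues of $\mathbf S\mathbf E$ gives, for all $\mathbf W$,
$$\varphi_k(\mathbf W;\mathbf V)\le-\ln|\mathbf E|\le R_k(\mathbf W).$$
Equality holds at $\mathbf W=\mathbf V$, where $\mathbf Z=\mathbf J\mathbf S^{-1}$ and $\mathbf E=\mathbf S^{-1}$. The smooth functions $\varphi_k(\cdot\,;\mathbf V)$ and $R_k$ therefore have the same value and gradient at $\mathbf V$.

For the iterates $\mathbf W_n$ and every $\mathbf W\in\mathcal C$,
$$\varphi(\mathbf W;\mathbf W_n)\le\varphi(\mathbf W_{n+1};\mathbf W_n)\le R(\mathbf W_{n+1}).$$
Taking $\mathbf W=\mathbf W_n$ proves monotonicity. If $\mathbf V$ is an accumulation point, the right side is at most $R(\mathbf V)=\varphi(\mathbf V;\mathbf V)$. By continuity, $\mathbf V$ then solves the convex program
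$$\max\{b:\ \varphi_k(\mathbf W;\mathbf V)\ge b\ \ \forall k,\ \ \|\mathbf W\|_F^2\le P\}.$$
This program is strictly feasible, so its KKT conditions hold at $\mathbf V$. They involve only values and gradients at $\mathbf V$, so they remain true with $R_k$ in place of $\varphi_k$. ∎

*Proposition 3.* This is the usual greedy covering argument, applied to the saturated objective of [10]. Let $0<c\le c^*$, so that some set $O$ of power at most $P$ has $\psi(O)=c$. Inequality (1) holds for $\psi$ by the same reasoning as for $f$. It shows that the greedy element $\omega$ multiplies the gap $c-\psi(U)$ by at most $1-p_\omega/P\le e^{-p_\omega/P}$.

The gap exceeds $\gamma c$ before the last addition, so the power used until then is less than $P\ln(1/\gamma)$. The last element adds at most $P$. Thus every such $c$ is accepted, and the bisection ends with a lower endpoint $c\ge c^*-\kappa$. For this endpoint, $\sum_k(c-R_k(\hat U))^+\le K\gamma c$, whence $R(\hat U)\ge(1-K\gamma)c$. The power bound is the acceptance test. ∎
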